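\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}[block]{\centering\Large}{\thesection}{1em}{}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}

\title{An Elementary Proof of the Four Periodic Inscription Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Naseri Sadr's theorem that four periodic curves in
$\C$ with no common point, subject to a linear relation among their areas,
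inscribe an isosceles trapezoid with any prescribed angle between the diagonals.
Floer homology is replaced by a function of finitely many variables, and a
critical point of this function is found with Brouwer's fixed point theorem.
Smooth and continuous curves are treated together, and the curves need not have
measure zero.
\end{abstract}

\section{Introduction}

A \emph{periodic curve} is a continuous injective map $\gamma\colon\R\to\C$ with
\[
    \gamma(s+1)=\gamma(s)+i
\]
for all $s$. It is \emph{smooth} if it is a smooth immersion. A periodic curve
projects to a simple closed curve $\tilde\gamma$ winding once around the cylinder
$Z=\C/i\Z$. Write $z=x+iy$, let $U_\gamma$ be the component of
$Z\setminus\tilde\gamma$ containing the points with $x\ll0$, and put
\[
    a(\gamma)=\operatorname{area}\big(U_\gamma\cap\{x>-N\}\big)-N,
    \qquad A(\gamma_1,\gamma_2)=a(\gamma_1)-a(\gamma_2),
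\]
where $N$ is any number with $\gamma(\R)\subset\{x>-N\}$. Note that
$a(\gamma+c)=a(\gamma)+c$ for real $c$, and that
$a(\gamma)=\int_{\tilde\gamma}x\,dy$ for smooth $\gamma$ by Stokes' theorem.

\begin{defi}
Let $t\in(0,1)$ and $\theta\in(0,\pi)$. An isosceles trapezoid has type
$(t,\theta)$ if its parallel sides are in the ratio $t:(1-t)$ and each of them
subtends the angle $\theta$ at the point where the diagonals cross. A balanced
inscription of this type in $(\gamma_1,\gamma_2,\gamma_3,\gamma_4)$ is such a
trapezoid $p_1p_2p_3p_4$ with $p_j\in\gamma_j(\R)$ for every $j$.
\end{defi}

Tao \cite[Conjecture 5.6]{Tao} predicted that four polygonal periodic curves with
$A(\gamma_1,\gamma_2)+A(\gamma_3,\gamma_4)=0$ either have a common point or admit
a balanced inscription of a square. Naseri Sadr proved the following more general
statement for smooth curves \cite[Theorem 1.2]{NS}, and deduced it for curves of
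Lebesgue measure zero \cite[Theorem 1.4]{NS}. We prove it for all periodic curves.

\begin{thm}\label{thm:main}
Let $\gamma_1,\gamma_2,\gamma_3,\gamma_4$ be periodic curves such that no point
lies on all four, and let $t\in(0,1)$ satisfy
\begin{equation}\label{eq:area}
    t\,A(\gamma_1,\gamma_2)+(1-t)\,A(\gamma_3,\gamma_4)=0.
\end{equation}
Then, for each $\theta\in(0,\pi)$, there is a balanced inscription of type
$(t,\theta)$ in $(\gamma_1,\gamma_2,\gamma_3,\gamma_4)$.
\end{thm}

Tao's conjecture is the case $(t,\theta)=(\frac12,\frac\pi2)$. If
$\gamma_1=\gamma_2$ and $\gamma_3=\gamma_4$, then \eqref{eq:area} holds for every
$t$. This gives the next result, which is due to Hugelmeyer \cite{Hug} for
squares and to Naseri Sadr \cite{NS2} in general.

\begin{cor}
The union of two disjoint periodic curves contains the vertices of an isosceles
trapezoid of every type.
\end{cor}

The earlier proofs use Lagrangian Floer homology. In \cite{NS} it is constructed
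for a class of non-compact Lagrangians, which requires bounds on holomorphic
strips, and it is then computed from a clean intersection. Valerio \cite{Val}
proves the case of squares using the Floer homology of tori in $T^4$, following
\cite{Hug}.

Our proof is modeled on the case where the curves are graphs $x=S_j'(y)$. There
the trapezoids are the critical points of a weighted sum of the $S_j$ and a
quadratic form, and \eqref{eq:area} says that this function is unchanged when the
trapezoid is translated by $i$. For general curves we use the same formula, but
allow each $S_j$ to depend on auxiliary variables. Beyond calculus and ordinary
differential equations, we need only two classical results.
\begin{enumerate}
    \item (Brouwer) A continuous map from a closed Euclidean ball to itself has
    a fixed point.
    \item (Jordan, Riemann) The complement of a Jordan curve in $\C$ has two
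    components. If the bounded component $D$ contains $0$, there is a
    biholomorphism $f$ from the unit disk $\D$ onto $D$ with $f(0)=0$.
\end{enumerate}

The individual techniques are old; the contribution here is to apply them to this
problem, one curve at a time. Lemma \ref{lem:step} and its iteration are the
planar case of the construction of generating functions by Chaperon \cite{Cha},
Laudenbach and Sikorav \cite{LS}, and Sikorav \cite{Sik}. Lemma \ref{lem:crit} is
a weak form of a result of Conley and Zehnder \cite{CZ}, proved in the manner of
Rabinowitz's saddle point theorem \cite{Rab}. Making an isotopy of curves
Hamiltonian by translating them is standard; compare \cite[Lemma 3.1]{Val}. The
symplectic description of inscribed quadrilaterals is due to Greene and Lobb
\cite{GL1,GL2}, and our quadratic form is a version of the conserved integral of
Tao and Matschke in \cite[Section 3]{Tao}. See \cite{GL3,AI} for earlier uses of
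the Riemann map to approximate curves in peg problems.

In Section \ref{sec:setting} we write down the equations of a trapezoid. In
Section \ref{sec:gf} we solve them for curves that have generating functions, and
in Section \ref{sec:curves} we show that such curves approximate every periodic
curve. Theorem \ref{thm:main} follows in Section \ref{sec:main} by taking a limit.

\section{Variational Setting}\label{sec:setting}

From now on $t\in(0,1)$ and $\theta\in(0,\pi)$ are fixed. We call
$(p_1,p_2,p_3,p_4)\in\C^4$ a \emph{configuration} if
\begin{equation}\label{eq:config}
    tp_1+(1-t)p_3=tp_2+(1-t)p_4,\qquad p_2-p_4=e^{i\theta}(p_1-p_3).
\end{equation}
With $o=tp_1+(1-t)p_3$ and $\delta=p_1-p_3$, the four points are
\[
    p_1=o+(1-t)\delta,\quad p_2=o+(1-t)e^{i\theta}\delta,\quad
    p_3=o-t\delta,\quad p_4=o-te^{i\theta}\delta.
\]
They coincide if $\delta=0$, and otherwise they form a trapezoid of type
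$(t,\theta)$ whose diagonals cross at $o$. Define
\[
    q(u,v)=\frac{(u^2+v^2)\cos\theta-2uv}{2\sin\theta}.
\]
The Hessian of $q$ has determinant $-1$, so it is invertible.

\begin{lem}\label{lem:linear}
The points $p_j=x_j+iy_j$ form a configuration if and only if there are
$m,u,v\in\R$ with
\begin{equation}\label{eq:y}
    y_1=m+(1-t)u,\quad y_2=m+(1-t)v,\quad y_3=m-tu,\quad y_4=m-tv
\end{equation}
and
\begin{equation}\label{eq:x}
    t(x_1-x_2)+(1-t)(x_3-x_4)=0,\qquad
    x_1-x_3=-\partial_uq,\qquad x_2-x_4=\partial_vq.
\end{equation}
\end{lem}

\begin{proof}
The real part of the first equation in \eqref{eq:config} is the first equation in
\eqref{eq:x}. Its imaginary part says that the $y_j$ have the form \eqref{eq:y},
and then $u=y_1-y_3$ and $v=y_2-y_4$. The second equation in \eqref{eq:config}
becomes
\[
    v=(x_1-x_3)\sin\theta+u\cos\theta,\qquad
    x_2-x_4=(x_1-x_3)\cos\theta-u\sin\theta,
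\]
which is equivalent to
\[
    x_1-x_3=\frac{v-u\cos\theta}{\sin\theta}=-\partial_uq,\qquad
    x_2-x_4=\frac{v\cos\theta-u}{\sin\theta}=\partial_vq.\qedhere
\]
\end{proof}

\section{Generating Functions}\label{sec:gf}

\begin{defi}\label{def:gf}
A generating function of slope $\alpha$ is a function on $\R\times\R^k$, for some
$k\geq0$, of the form
\[
    S(y,\xi)=\alpha y+Q(\xi)+b(y,\xi),
\]
where $Q$ is a quadratic polynomial with invertible Hessian, $b$ is smooth and
$1$-periodic in $y$, and both $b$ and $\nabla b$ are bounded. The set it
generates is
\[
    L(S)=\{\,\partial_yS(y,\xi)+iy \;:\; \partial_\xi S(y,\xi)=0\,\}\subset\C.
\]
\end{defi}

We call $\xi$ the auxiliary variables. For example, $S(y)=\alpha y$, with $k=0$,
generates the vertical line $\{x=\alpha\}$.

\begin{lem}\label{lem:crit}
A generating function of slope zero has a critical point.
\end{lem}

\begin{proof}
After an affine change of $\xi$, and after absorbing a constant into $b$, we can
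write $\xi=(\xi_+,\xi_-)$ and
\[
    S=\tfrac12|\xi_+|^2-\tfrac12|\xi_-|^2+b(y,\xi_+,\xi_-),
    \qquad |b|\leq M,\quad|\nabla b|\leq M.
\]
The vector field $\nabla S$ grows at most linearly, so its flow exists for all
time. Fix $T>0$, and let $c_\zeta$ be the trajectory starting at
$(y,\xi_+,\xi_-)=(0,\zeta,0)$. Along it we have
$\dot\xi_+=\xi_++\partial_{\xi_+}b$, so
\[
    \xi_+(T)=e^T\big(\zeta+E(\zeta)\big),\qquad
    E(\zeta)=\int_0^Te^{-\tau}\,\partial_{\xi_+}b\big(c_\zeta(\tau)\big)\,d\tau.
\]
The map $E$ is continuous and $|E|\leq M$. By Brouwer's theorem, $-E$ has a fixed
point $\zeta$ in the ball $\{|\zeta|\leq M\}$. The corresponding trajectory starts
in $\{\xi_-=0\}$, where $S\geq-M$, and at time $T$ it lies in $\{\xi_+=0\}$, where
$S\leq M$. Hence
\[
    \int_0^T\big|\nabla S(c_\zeta(\tau))\big|^2d\tau
    =S(c_\zeta(T))-S(c_\zeta(0))\leq 2M.
\]
As $T$ is arbitrary, $\inf|\nabla S|=0$. The infimum is attained, because
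$|\nabla S|$ is periodic in $y$ and $|\nabla S|\geq|\xi|-M$.
\end{proof}

\begin{prop}\label{prop:four}
Let $S_1,S_2,S_3,S_4$ be generating functions whose slopes satisfy
\[
    t(\alpha_1-\alpha_2)+(1-t)(\alpha_3-\alpha_4)=0.
\]
Then there is a configuration with $p_j\in L(S_j)$ for every $j$.
\end{prop}

\begin{proof}
Write $S_j=\alpha_jy+Q_j+b_j$, and put
$(\mu_1,\mu_2,\mu_3,\mu_4)=(t,-t,1-t,-(1-t))$. Regard the $y_j$ as the linear
functions of $(m,u,v)$ given by \eqref{eq:y}, and define
\[
    \Phi(m,u,v,\xi_1,\dots,\xi_4)=t(1-t)\,q(u,v)+\sum_{j=1}^4\mu_jS_j(y_j,\xi_j).
\]
We claim that $\Phi$ is a generating function of slope zero in the variable $m$,
with auxiliary variables $(u,v,\xi_1,\dots,\xi_4)$. The coefficient of $m$ in
$\sum\mu_j\alpha_jy_j$ is $\sum\mu_j\alpha_j=0$. Therefore
\[
    t(1-t)\,q(u,v)+\sum\mu_j\alpha_jy_j+\sum\mu_jQ_j(\xi_j)
\]
is a quadratic polynomial in the auxiliary variables alone, and its Hessian is
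block diagonal with invertible blocks. The remaining term
$\sum\mu_jb_j(y_j,\xi_j)$ is bounded with bounded gradient. It is $1$-periodic in
$m$, since adding $1$ to $m$ adds $1$ to each $y_j$. This proves the claim.

By Lemma \ref{lem:crit}, $\Phi$ has a critical point. At this point set
$x_j=\partial_yS_j(y_j,\xi_j)$ and $p_j=x_j+iy_j$. The equation
$\partial_{\xi_j}\Phi=0$ gives $p_j\in L(S_j)$. The other three equations are
\begin{align*}
    0=\partial_m\Phi&=t(x_1-x_2)+(1-t)(x_3-x_4),\\
    0=\partial_u\Phi&=t(1-t)\big(\partial_uq+x_1-x_3\big),\\
    0=\partial_v\Phi&=t(1-t)\big(\partial_vq-x_2+x_4\big).
\end{align*}
These are the equations \eqref{eq:x}, so the $p_j$ form a configuration by Lemma
\ref{lem:linear}.
\end{proof}

\section{Periodic Curves and Generating Functions}\label{sec:curves}

To find a generating function for a curve, we start from a vertical line and move
it in small area-preserving steps. Each step adds two auxiliary variables.

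\begin{lem}\label{lem:step}
Let $\phi(x+iy)=X+iY$ be a diffeomorphism of $\C$ that preserves $dx\wedge dy$,
commutes with translation by $i$, and is the identity for large $|x|$. Assume
$\partial Y/\partial y>0$ everywhere. Then for every generating function $S$
there is a generating function $\widehat S$ of the same slope with
$L(\widehat S)=\phi(L(S))$.
\end{lem}

\begin{proof}
Since $\partial Y/\partial y>0$ and $Y(x,y+1)=Y(x,y)+1$, the pair $(x,Y)$ is a
global coordinate system with range $\R^2$. The form $(Y-y)\,dx+(x-X)\,dY$ has
exterior derivative $dx\wedge dy-dX\wedge dY=0$. So it has a primitive $h(x,Y)$,
and the graph of $\phi$ is given by
\begin{equation}\label{eq:h}
    y=Y-\partial_xh(x,Y),\qquad X=x-\partial_Yh(x,Y).
\end{equation}
The gradient of $h$ is $1$-periodic in $Y$ and vanishes for large $|x|$. Hence
$h(x,Y+1)-h(x,Y)$ is constant, and taking $|x|$ large shows that it is zero. Thus
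$h$ is periodic in $Y$ and locally constant for large $|x|$, so $h$ and
$\nabla h$ are bounded.

Given $S=\alpha y+Q+b$, define a function of $Y$ with auxiliary variables
$(\xi,x,\eta)$ by
\begin{align*}
    \widehat S(Y,\xi,x,\eta)&=S(Y-\eta,\xi)+x\eta-h(x,Y)\\
    &=\alpha Y+\big[Q(\xi)+(x-\alpha)\eta\big]+\big[b(Y-\eta,\xi)-h(x,Y)\big].
\end{align*}
The second line shows that $\widehat S$ is a generating function of slope
$\alpha$. Put $y=Y-\eta$. The derivatives of $\widehat S$ in $\xi$, $\eta$ and
$x$ vanish exactly when
\[
    \partial_\xi S(y,\xi)=0,\qquad x=\partial_yS(y,\xi),\qquad
    y=Y-\partial_xh(x,Y),
\]
and in that case $\partial_Y\widehat S=x-\partial_Yh(x,Y)$. The first two
equations hold for some $\xi$ if and only if $x+iy\in L(S)$. By \eqref{eq:h}, the
third says that $Y$ is the imaginary part of $\phi(x+iy)$, and
$\partial_Y\widehat S$ is then its real part. Hence $L(\widehat S)=\phi(L(S))$.
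\end{proof}

\begin{lem}\label{lem:family}
Let $\sigma_r$, $r\in(-1,1)$, be a smooth family of smooth periodic curves with
$a(\sigma_r)=\alpha$ for all $r$, and suppose $\sigma_0$ is a vertical line. Then
for each $R\in(0,1)$ there is a generating function $S$ of slope $\alpha$ with
$L(S)=\sigma_R(\R)$.
\end{lem}

\begin{proof}
Write $\sigma_r(s)=x(r,s)+iy(r,s)$, and denote $\partial_r$ by a dot and
$\partial_s$ by a prime. Since $x$ and $\dot y$ are periodic in $s$, integration
by parts gives
\[
    0=\frac{d}{dr}\int_0^1xy'\,ds=\int_0^1(\dot xy'-x'\dot y)\,ds.
\]
Hence $K(r,s)=\int_0^s(x'\dot y-\dot xy')$ is $1$-periodic in $s$. The map
$(r,s)\mapsto(r,\tilde\sigma_r(s))$ embeds $(-1,1)\times\R/\Z$ properly as a
surface $\Sigma\subset(-1,1)\times Z$, so $K$ extends from $\Sigma$ to a smooth
function $H$ on $(-1,1)\times Z$. Now restrict to $r\in[0,R]$. Multiplying by a
cutoff function of $x$, we may assume that $H$ vanishes for large $|x|$, while
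still $H(r,\tilde\sigma_r(s))=K(r,s)$. Differentiating this identity in $s$ gives
\[
    (\partial_xH-\dot y)\,x'=(-\partial_yH-\dot x)\,y'.
\]
In other words, along $\tilde\sigma_r$ the vector field
$V_r=(-\partial_yH,\partial_xH)$ differs from $(\dot x,\dot y)$ by a multiple of
the tangent vector $(x',y')$. So $\partial_r+V_r$ is tangent to $\Sigma$, and the
flow $\phi_r$ of $V_r$, lifted to $\C$, carries $\sigma_0(\R)$ onto
$\sigma_r(\R)$.

Each $\phi_r$ commutes with translation by $i$ and is the identity for large
$|x|$. It preserves $dx\wedge dy$ because $V_r$ is divergence free. Since $V$ has
compact support in $[0,R]\times Z$, there is a subdivision $0=r_0<\dots<r_n=R$
such that every map $\phi_{r_l}\circ\phi_{r_{l-1}}^{-1}$ has derivative within
$\frac12$ of the identity, and so satisfies $\partial Y/\partial y>0$. The line
$\sigma_0(\R)=\{x=\alpha\}$ is generated by $\alpha y$. Applying Lemma
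\ref{lem:step} to these $n$ maps in turn produces $S$.
\end{proof}

\begin{prop}\label{prop:approx}
For every periodic curve $\gamma$ and every $\varepsilon>0$, there is a
generating function $S$ of slope $a(\gamma)$ such that each point of $L(S)$ is
within distance $\varepsilon$ of $\gamma(\R)$.
\end{prop}

\begin{proof}
The map $z\mapsto e^{2\pi z}$ identifies $Z$ with $\C\setminus\{0\}$. It takes
$\tilde\gamma$ to a Jordan curve winding once around $0$, and it takes $U_\gamma$
to $D\setminus\{0\}$, where $D$ is the interior of that curve. Let
$f\colon\D\to D$ be a Riemann map with $f(0)=0$. The holomorphic function
$f(w)/w$ has no zeros on $\D$, so $f(w)=we^{2\pi g(w)}$ with $g$ holomorphic. For
$r\in(-1,1)$, put
\[
    c_r(s)=is+g(re^{2\pi is}).
\]
Then $c_0$ is a vertical line. For $r\neq0$ we have
$e^{2\pi c_r(s)}=f(re^{2\pi is})/r$, so $c_r$ is a smooth periodic curve because
$f$ is a biholomorphism. Thus Lemma \ref{lem:family} applies to the family
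\[
    \sigma_r=c_r+a(\gamma)-a(c_r),
\]
with $\alpha=a(\gamma)$. It remains to show that $\sigma_r$ lies within
$\varepsilon$ of $\gamma(\R)$ when $r$ is close to $1$.

For $0<r<1$, let $\beta_r=c_r+\frac{1}{2\pi}\log r$. This curve corresponds to
$f(r\,\partial\D)$, and $U_{\beta_r}$ corresponds to $f(r\D)\setminus\{0\}$. The
points of $U_\gamma$ at distance at least $\varepsilon/2$ from $\tilde\gamma$
correspond, once we add $0$, to a compact subset of $D$. For $r$ close to $1$
this set is contained in $f(r\D)$, so $\beta_r$ lies within $\varepsilon/2$ of
$\gamma(\R)$. Moreover, the regions $U_{\beta_r}$ increase to $U_\gamma$ as
$r\to1$, so $a(\beta_r)\to a(\gamma)$. Since
$\sigma_r=\beta_r+a(\gamma)-a(\beta_r)$, the proposition follows.
\end{proof}

\section{The Four Periodic Inscription Theorem}\label{sec:main}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
For each $n\geq1$, apply Proposition \ref{prop:approx} to the four curves with
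$\varepsilon=1/n$. By \eqref{eq:area}, the slopes $a(\gamma_j)$ satisfy the
hypothesis of Proposition \ref{prop:four}. We obtain a configuration
$(p_1^n,p_2^n,p_3^n,p_4^n)$ with $p_j^n$ within $1/n$ of $\gamma_j(\R)$. Let
$m_n,u_n,v_n$ be its parameters from Lemma \ref{lem:linear}. After translating
the configuration by an integer multiple of $i$, we may assume $m_n\in[0,1]$.

The real parts of the $p_j^n$ are bounded, since the curves lie in a vertical
strip. By \eqref{eq:x}, the vectors $\nabla q(u_n,v_n)$ are then bounded, and so
are the vectors $(u_n,v_n)$, because $\nabla q$ is an invertible linear map. By
\eqref{eq:y}, the imaginary parts of the $p_j^n$ are bounded as well.

A subsequence therefore converges to a configuration $(p_1,p_2,p_3,p_4)$. Each
$\gamma_j(\R)$ is closed, being the preimage of the compact curve
$\tilde\gamma_j$, so $p_j\in\gamma_j(\R)$. The four points are not all equal,
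since no point lies on all four curves. Hence they form a trapezoid of type
$(t,\theta)$.
\end{proof}

\begin{rem}
In \cite{NS}, continuous curves are assumed to have measure zero so that areas
converge under arbitrary smooth approximation. We do not need this, because the
regions $U_{\beta_r}$ in Proposition \ref{prop:approx} exhaust $U_\gamma$ from
inside.
\end{rem}

\end{document}
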